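# Defining relations for quiver Schur algebras, and an integral isomorphism theorem for higher level affine Schur algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maksimau and Stroppel proved that, over an algebraically closed field, a completion of their higher level affine Schur algebra is isomorphic to a completion of a quiver Schur algebra. We strengthen both sides of this theorem. We give a complete set of homogeneous defining relations for the quiver Schur algebra of any quiver, in any level, over any commutative ring. We also prove the isomorphism over any commutative ring and for all parameters, with completion replaced by an explicit étale base change. For cyclotomic quotients over a local ring no base change is needed. One consequence is a Khovanov–Lauda–Rouquier type presentation of the Dipper–James–Mathas cyclotomic $q$-Schur algebra.

## 1. Introduction

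### 1.1. Known results

Let $\mathbf S=\mathrm S_{n,\mathbf Q}(q)$ be the higher level affine Schur algebra of [MS], where $\mathbf Q=(Q_1,\dots,Q_\ell)$. Its definition is recalled in Section 4. It is an algebra over $Z=k[x_1^{\pm1},\dots,x_n^{\pm1}]^{\mathfrak S_n}$.

The main theorem of Maksimau and Stroppel [MS, Thm. 4.5] assumes that $k$ is an algebraically closed field, $q\ne0,1$ and $Q_r\ne0$. It identifies the completion of $\mathbf S$ at a point with coordinates in $\{q^mQ_r\}$ with a completion of a quiver Schur algebra of Stroppel and Webster [SW]. The case $\ell=0$ is due to Miemietz and Stroppel [MiS], and the cyclotomic version is in [SW].

The model for these results is the isomorphism of Brundan–Kleshchev [BK] and Rouquier [Ro]. There the graded algebra is given by generators and homogeneous relations. For Schur algebras, defining relations were missing on both sides [MS, Rem. 3.24]. The best results I know are the following.

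* On the Hecke side, Shen, Song and Wang [SSW], following [SoW], give ungraded web presentations of $\mathbf S$ and of the cyclotomic $q$-Schur algebra of [DJM], over a ring of integral Laurent polynomials.
* On the quiver side, generators and bases are known [SW, Pr]. Complete relations are known for the $A_1$ and Jordan quivers, with $\ell=0$, for the subalgebra generated by splits and merges alone. See Przeździecki [Pr, §4], who also credits Seiffarth.
* For cyclic quivers, Webster gives homogeneous presentations of Morita equivalent algebras, the weighted KLR algebras [W1]. He compares their completions with Hecke-type algebras, allowing a formal deformation of $q$ [W2].

### 1.2. Notation

From now on $k$ is any commutative ring. A *datum* $\mathcal D$ consists of a set $I$ of colours and polynomials
$$P_{ij}\in k[u,v],\qquad \rho^r_i\in k[u]\qquad(i,j\in I,\ 1\le r\le\ell).$$
It is *regular* if all these polynomials are non-zero-divisors.

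An *alphabet* $A$ is a finite set of coloured variables. It has a dimension vector $\dim A\in\mathbb N[I]$. For $a\in\mathbb N[I]$ put $|a|=\sum a_i$. Let $\Lambda_a$ be the ring of polynomials in an alphabet of dimension $a$ that are symmetric in each colour.

For variables $x,y$ of colours $i,j$, and for disjoint alphabets $A,B$, put
$$\zeta(x,y)=\begin{cases}P_{ii}(x,y)/(x-y)&i=j,\\ P_{ij}(x,y)&i\ne j,\end{cases}\qquad \zeta(A,B)=\prod_{x\in A,\,y\in B}\zeta(x,y).$$
For a family $\chi=(\chi_i)_{i\in I}$ of polynomials in one variable put $\chi(A)=\prod_{x\in A}\chi_{\mathrm{col}(x)}(x)$. This defines an element $\chi_a\in\Lambda_a$.

A *word* $\lambda$ is a sequence of black letters $a\in\mathbb N[I]\setminus\{0\}$ and red letters $\underline 1,\dots,\underline\ell$. Let $\Lambda_\lambda$ be the tensor product of the $\Lambda_a$ over its black letters. Consider the following operators, which can be applied at any position in a word.

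| name | source and target | operator |
|---|---|---|
| dot $f\in\Lambda_a$ | $a\to a$ | multiplication by $f$ |
| split $S_{a,b}$ | $a+b\to(a,b)$ | the inclusion $\Lambda_{a+b}\subset\Lambda_a\otimes\Lambda_b$ |
| merge $M_{a,b}$ | $(a,b)\to a+b$ | the shuffle map $\mathrm{sh}$ |
| $L_a$ | $(\underline r,a)\to(a,\underline r)$ | the identity |
| $R_a$ | $(a,\underline r)\to(\underline r,a)$ | multiplication by $\rho^r_a$ |

Here
$$\mathrm{sh}(F)(Y)=\sum_{Y=A\sqcup B,\ \dim A=a}F(A,B)\,\zeta(A,B).$$
This is an iterated divided difference of a polynomial, hence a polynomial.

A word has *weight* $\nu$ if its black letters sum to $\nu$ and its red letters are $\underline1,\dots,\underline\ell$ in this order.

For a quiver with $h_{ij}$ arrows $i\to j$, a *quiver datum* is given by $P_{ij}=(u-v)^{h_{ij}}$ and $\rho^r_i=u^{w_{ri}}$ with $w_{ri}\in\mathbb N$. The operators above, acting on words of weight $\nu$, then generate the *quiver Schur algebra*. This is the form used in [MS, Def. 4.2]. For the comparison with the geometric definition see [MS, Rem. 4.3] and [Pr].

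### 1.3. Results

In Section 2 we write down six families of relations (R1)–(R6) among these generators. Let $\mathcal C$ be the strict $k$-linear monoidal category they define, and put
$$\mathbf A_\nu(\mathcal D)=\bigoplus_{\lambda,\mu\text{ of weight }\nu}\mathrm{Hom}_{\mathcal C}(\lambda,\mu).$$

**Theorem A.** *For every $k$ and every datum, the morphism spaces of $\mathcal C$ are free $k$-modules, with the basis given in Theorem 5. If the datum is regular, the action on the rings $\Lambda_\lambda$ is faithful.*

*In particular, (R1)–(R6) are defining relations for the quiver Schur algebra of any quiver, loops and multiple arrows allowed, in any level. In this case the relations are homogeneous and have integer coefficients.*

Now let $q,Q_1,\dots,Q_\ell\in k$ be arbitrary. Let $\Gamma$ be a quiver on $I$ with at most one arrow $i\to j$ for each $(i,j)$, loops allowed, and with marked vertices $c_1,\dots,c_\ell$. Define the datum $\mathcal D_\Gamma$ by
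$$P_{ij}=\begin{cases}v-qu& i\to j,\\1&\text{otherwise,}\end{cases}\qquad \rho^r_i=\begin{cases}u-Q_r&i=c_r,\\1&\text{otherwise.}\end{cases}$$
For $|\nu|=n$, let $\Delta_\nu\in\Lambda_\nu$ be the product of the following factors:

* every variable $x$;
* $x-y$, for each ordered pair with $\mathrm{col}(x)\ne\mathrm{col}(y)$;
* $y-qx$, for each ordered pair $x\ne y$ with no arrow $\mathrm{col}(x)\to\mathrm{col}(y)$;
* $x-Q_r$, whenever $\mathrm{col}(x)\ne c_r$.

**Theorem B.** *The ring $Z_\nu=\Lambda_\nu[\Delta_\nu^{-1}]$ is étale over $Z$, and there is an isomorphism of $Z_\nu$-algebras*
$$Z_\nu\otimes_Z\mathbf S\;\cong\;\mathbf A_\nu(\mathcal D_\Gamma)[\Delta_\nu^{-1}].$$

We call the following the *graded case*: $q\in k^\times$, $I\subset k^\times$, $c_r=Q_r$, and $i\to j$ if and only if $j=qi$. Substitute $x=i(1-y)$ for each variable of colour $i$. The operators of $\mathcal D_\Gamma$ then become those of the quiver datum of $\Gamma$, up to invertible scalars, where $w_{ri}=1$ for $i=Q_r$ and $w_{ri}=0$ otherwise. So in the graded case $\mathbf A_\nu(\mathcal D_\Gamma)$ is the quiver Schur algebra.

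If moreover $k$ is a field, then $\Delta_\nu$ is nonzero at $y=0$. Since $Z\to Z_\nu$ is étale, it induces an isomorphism of completed local rings at this $k$-point. Completing Theorem B there gives [MS, Thm. 4.5].

For the cyclotomic version, write $\mathbf S^{\rm cyc}$ and $\mathbf A_\nu^{\rm cyc}$ for the quotients by the idempotents $1_\lambda$ of the words that begin with a black letter. Let $q,Q_r\in k^\times$ and $\mathcal F=\{q^mQ_r : m\in\mathbb Z,\ 1\le r\le \ell\}$. Call an equivalence relation on $\mathcal F$ *admissible* if

* $\xi\sim\xi'$ if and only if $q\xi\sim q\xi'$, and
* $\xi-\xi'\in k^\times$ whenever $\xi\not\sim\xi'$.

Over a local ring, congruence modulo the maximal ideal is admissible. Equality is admissible over a field. It is also admissible over $\mathbb Z[q,1/e]$ when $q\in\mathbb C$ is a primitive $e$-th root of unity and the $Q_r$ are powers of $q$. When $\sim$ is equality, the quiver in the next theorem is in the graded case.

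**Theorem C.** *Let $\sim$ be admissible. Let $\Gamma$ have vertex set $\mathcal F/\!\sim$, arrows $[\xi]\to[q\xi]$, and $c_r=[Q_r]$. Then*
$$\mathbf S^{\rm cyc}\cong\bigoplus_{|\nu|=n}\mathbf A_\nu^{\rm cyc}(\mathcal D_\Gamma).$$

Over an algebraically closed field with $q\neq0,1$, the Dipper–James–Mathas algebra is the direct sum of the cyclotomic quiver Schur algebras of the quiver $\mathcal F$. This is proved in [SW, §6], and we use the form recalled in [MS, Introduction and §5]. Theorem A therefore gives the Schur analogue of the Brundan–Kleshchev presentation.

**Corollary D.** *Over an algebraically closed field, with $q\ne0,1$ and $Q_r\neq0$, the cyclotomic $q$-Schur algebra is presented by the homogeneous relations (R1)–(R6) for the quiver $\mathcal F$, together with $1_\lambda=0$ for words beginning with a black letter.*

Over other rings Theorem C is a statement about $\mathbf S^{\rm cyc}$. We do not prove here that this quotient is the Dipper–James–Mathas algebra; compare [SSW].

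**Sources of the methods.** The shuffle product satisfies a bialgebra relation after localisation [Da]. The new ingredient here is (R4), a version of that relation with polynomial coefficients. Its leading terms are a coloured form of the switchback relations of Elias and Ko [EK]. Our basis has the "chicken foot" shape used in [SW, Pr, BEEO, SSW]. Comparing localised polynomial representations follows [Ro]. For Hecke algebras, deformed isomorphisms over local rings appear in [HM].

## 2. The relations

### 2.1. The coefficients

Fix a family $\chi$. Define rational functions $\kappa^\chi(A,D)$ of two disjoint alphabets by
$$\chi(A)\zeta(A,D)=\sum_{\substack{U\subset A,\ V\subset D\\ \dim U=\dim V}}\kappa^\chi(A\setminus U,D\setminus V)\,\chi(V)\,\zeta(A\setminus U,U)\,\zeta(U,V)\,\zeta(V,D\setminus V).\tag{1}$$
The term $U=V=\emptyset$ is $\kappa^\chi(A,D)$, so (1) is a recursion. Its solution is
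$$\kappa^\chi(A,D)=\sum(-1)^m\chi(A_0)\chi(D\setminus D_0)\prod_{s}\zeta(A_s,D_s)\prod_{s<t}\zeta(A_s,A_t)\zeta(D_t,D_s).$$
The sum is over $m\ge0$ and decompositions $A=A_0\sqcup\dots\sqcup A_m$, $D=D_0\sqcup\dots\sqcup D_m$ with $\dim A_s=\dim D_s\ne0$ for $s\ge1$.

If $A$ and $D$ have no colour in common, then $\kappa^\chi(A,D)=\chi(A)\zeta(A,D)$. In particular
$$\kappa^\chi(A,\emptyset)=\chi(A),\qquad\kappa^\chi(\emptyset,D)=1.\tag{2}$$
If $x,y$ have colour $i$ and $w$ has colour $j\ne i$, then
$$\kappa^\chi(x,y)=P_{ii}(x,y)\frac{\chi_i(x)-\chi_i(y)}{x-y},\qquad \kappa^1(\{x,w\},y)=P_{ii}(x,y)\frac{P_{ji}(w,y)-P_{ji}(w,x)}{x-y}.$$

**Lemma 1.** *$\kappa^\chi(A,D)$ is a polynomial. It therefore defines $\kappa^\chi_{a,d}\in\Lambda_a\otimes\Lambda_d$, where $a=\dim A$ and $d=\dim D$.*

*Proof.* By specialisation we may assume that the coefficients of all $P_{ij}$ and $\chi_i$ are indeterminates over $\mathbb Z$. We then work in a factorial ring of characteristic $0$.

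Use induction on $|a|$. By (1), $\kappa^\chi(A,D)$ has at most simple poles, along hyperplanes $x=y$ with $x,y$ of the same colour. It is symmetric in each colour of $A$ and in each colour of $D$. So if $x,y$ lie in the same alphabet, then $(x-y)\kappa^\chi$ is antisymmetric in $x,y$, and there is no pole.

Let $x\in A$ and $y\in D$ have colour $i$. Put $A^\circ=A\setminus x$, $D^\circ=D\setminus y$, $\operatorname{res}F=((x-y)F)|_{y=x}$, and
$$c=\chi_i(x)P_{ii}(x,x)\,\zeta(A^\circ,x)\,\zeta(x,D^\circ).$$
The residue of the left side of (1) is $c\,\chi(A^\circ)\zeta(A^\circ,D^\circ)$.

By induction, a term on the right with $U\ne\emptyset$ has zero residue unless $x\in U$ and $y\in V$. In that case its residue is $c$ times the term $(U\setminus x,V\setminus y)$ of equation (1) for $(A^\circ,D^\circ)$. These residues add up to $c\,\chi(A^\circ)\zeta(A^\circ,D^\circ)$. Hence $\operatorname{res}\kappa^\chi(A,D)=0$. ∎

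### 2.2. The category

The objects of $\mathcal C$ are words, and its generating morphisms are $f,S,M,L,R$. We read $gh$ as "$h$ first" and picture $g$ on top of $h$. The letter $0$ denotes the unit object, and $S,M,L,R$ with an index $0$ are identities.

Define the crossing $X_{a,b}=S_{b,a}M_{a,b}\colon(a,b)\to(b,a)$. Define two morphisms $(a,\underline r,b)\to(b,\underline r,a)$ by
$$X^-_{a,b}=(L_b\otimes1)(1\otimes X_{a,b})(R_a\otimes1),\qquad X^+_{a,b}=(1\otimes R_a)(X_{a,b}\otimes1)(1\otimes L_b).$$
For a black word $\lambda$, let $L_\lambda\colon(\underline r,\lambda)\to(\lambda,\underline r)$ and $R_\lambda\colon(\lambda,\underline r)\to(\underline r,\lambda)$ be the composites of the $L_a$ and of the $R_a$, respectively. The relations are as follows.

**(R1)** The map $\Lambda_a\to\mathrm{End}(a)$ is a $k$-algebra homomorphism. For $f\in\Lambda_{a+b}\subset\Lambda_a\otimes\Lambda_b$ we have $S_{a,b}f=fS_{a,b}$ and $fM_{a,b}=M_{a,b}f$.

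**(R2)** $M_{a+b,c}(M_{a,b}\otimes1)=M_{a,b+c}(1\otimes M_{b,c})$ and $(S_{a,b}\otimes1)S_{a+b,c}=(1\otimes S_{b,c})S_{a,b+c}$.

**(R3)** $M_{a,b}\,g\,S_{a,b}=\mathrm{sh}(g)$ for $g\in\Lambda_a\otimes\Lambda_b$.

**(R4)** For $\alpha+\beta=\gamma+\delta$ and $\chi_i(u)=1+z_iu$,
$$S_{\gamma,\delta}M_{\alpha,\beta}(\chi_\alpha\otimes1)=\sum(M_{a,c}\otimes M_{b,d})\,\kappa^\chi_{a,d}\,\bigl(1_a\otimes(1_c\otimes\chi_b)X_{b,c}\otimes1_d\bigr)(S_{a,b}\otimes S_{c,d}).$$
The sum is over $a,b,c,d\in\mathbb N[I]$ with $a+b=\alpha$, $c+d=\beta$, $a+c=\gamma$, $b+d=\delta$. The polynomial $\kappa^\chi_{a,d}$ sits on the two outer strands. The $z_i$ are formal variables, and we equate coefficients.

**(R5)** $L_aR_a=\rho^r_a\otimes1$ and $R_aL_a=1\otimes\rho^r_a$. If $g\colon\lambda\to\mu$ is a dot, split or merge, then
$$(g\otimes1)L_\lambda=L_\mu(1\otimes g),\qquad(1\otimes g)R_\lambda=R_\mu(g\otimes1).$$

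**(R6)** With the sum over $a+b=\alpha$ and $a+c=\beta$,
$$X^-_{\alpha,\beta}=\sum(M_{a,c}\otimes1_{\underline r}\otimes M_{b,a})\,\kappa^{\rho^r}_{a,a}\,(1_a\otimes X^+_{b,c}\otimes1_a)(S_{a,b}\otimes1_{\underline r}\otimes S_{c,a}).$$

By (R1) and (R5), $\Lambda_\nu$ acts centrally on $\mathbf A_\nu$. The presentation commutes with base change in $k$.

For a quiver datum put $\langle a,b\rangle=\sum a_ib_i-\sum h_{ij}a_ib_j$. Give each variable degree $2$ and each $z_i$ degree $-2$, and set
$$\deg S=\deg L=0,\qquad\deg M_{a,b}=-2\langle a,b\rangle,\qquad\deg R_a=\deg\rho^r_a.$$
By (1), $\kappa^\chi_{a,d}$ is homogeneous of degree $\deg\chi_a-2\langle a,d\rangle$. So all the relations are homogeneous. They have integer coefficients by Lemma 1.

**Proposition 2.** *The operators of §1.2 satisfy (R1)–(R6).*

*Proof.* Relations (R1), (R2), (R3) and (R5) follow directly from the multiplicativity of $\zeta$ and $\rho^r$.

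We prove (R4) for an arbitrary family $\chi$. Apply both sides to $F\in\Lambda_\alpha\otimes\Lambda_\beta$ and evaluate at $(Y_1,Y_2)$. The left side is the sum, over $Y_1=A\sqcup C$ and $Y_2=B\sqcup D$ with $\dim(A\cup B)=\alpha$, of
$$F(A\cup B,C\cup D)\,\zeta(A,C)\zeta(B,C)\zeta(B,D)\chi(B)\cdot\chi(A)\zeta(A,D).\tag{3}$$
The right side is the sum of
$$F(A_1\cup B_2,C_2\cup D_1)\,\zeta(A_1,C_1)\zeta(B_1,D_1)\,\kappa^\chi(A_1,D_1)\chi(B_1)\,\zeta(B_2,C_2)\tag{4}$$
over $Y_1=A_1\sqcup C_1$, $Y_2=B_1\sqcup D_1$ and $C_1\cup B_1=B_2\sqcup C_2$, subject to $\dim B_1=\dim B_2$ and $\dim(A_1\cup B_2)=\alpha$.

Put
$$U=C_1\cap B_2,\quad C=C_1\cap C_2,\quad B=B_1\cap B_2,\quad V=B_1\cap C_2,$$
and $A=A_1\cup U$, $D=D_1\cup V$. The condition $\dim B_1=\dim B_2$ becomes $\dim U=\dim V$. Then (4) is obtained from (3) by replacing $\chi(A)\zeta(A,D)$ by the term $(U,V)$ of (1). Summing over $U$ and $V$ gives (R4).

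Finally, $X^-_{a,b}$ acts as $X_{a,b}(\rho^r_a\otimes1)$, and $X^+_{a,b}$ acts as $(1\otimes\rho^r_a)X_{a,b}$. So (R6) is the case $\chi=\rho^r$, $(\gamma,\delta)=(\beta,\alpha)$ of the identity just proved. ∎

## 3. Completeness of the relations

### 3.1. The associated graded category

Give $M_{a,b}$ *length* $|a||b|$, give $R_a$ length $|a|$, and give the other generators length $0$. Filter $\mathcal C$ by the spans of the diagrams of length at most $N$. Let $\mathcal G$ be the associated graded monoidal category. By a *crossing* we mean $X$, $L$ or $R$.

**Lemma 3.** *The following hold in $\mathcal G$.*

1. *$M_{a,b}\,g\,S_{a,b}=0$ for $a,b\ne0$.*
2. *Each $S_{\gamma,\delta}M_{\alpha,\beta}$ is zero or is given by one of the formulas*
$$S_{a+c,b}M_{a+b,c}=(M_{a,c}\otimes1_b)(1_a\otimes X_{b,c})(S_{a,b}\otimes1_c),\tag{5}$$
$$S_{c,b+d}M_{b,c+d}=(1_c\otimes M_{b,d})(X_{b,c}\otimes1_d)(1_b\otimes S_{c,d}).\tag{6}$$
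3. *Dots, splits and merges slide through all crossings.*
4. *The square of a crossing is zero. Crossings satisfy the braid relation on any three letters of which at most one is red.*

*Proof.* Part 1 follows from (R3).

For part 2, put $z_i=0$ in (R4). The term $(a,b,c,d)$ has length $|\alpha||\beta|-|a||d|$, so it survives only if $a=0$ or $d=0$. Since $a-d=\alpha-\delta$, there is at most one such term. Its coefficient is $1$ by (2).

For part 3, red crossings are covered by (R5). Compose (5) with $S_{c,a}\otimes1$ on top, or with $M_{b,a}\otimes1$ at the bottom. By (R2) we obtain
$$(1\otimes S_{a,b})X_{a+b,c}=(X_{a,c}\otimes1)(1\otimes X_{b,c})(S_{a,b}\otimes1),$$
$$X_{b,a+c}(1\otimes M_{a,c})=(M_{a,c}\otimes1)(1\otimes X_{b,c})(X_{b,a}\otimes1).$$
The two mirror images follow in the same way from (6).

Next, (R4) with $(\gamma,\delta)=(\beta,\alpha)$ gives $X_{\alpha,\beta}(\chi_\alpha\otimes1)=(1\otimes\chi_\alpha)X_{\alpha,\beta}$ in $\mathcal G$. The coefficients of $\chi_\alpha$ generate $\Lambda_\alpha$, so dots slide along the strand $\alpha$. By (R1), $X_{\alpha,\beta}$ commutes with $\chi_{\alpha+\beta}$. Dividing by $\chi_\alpha$, which is invertible as a power series in the $z_i$, shows that dots slide along $\beta$ too.

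For part 4, we have $X_{b,a}X_{a,b}=S_{a,b}(M_{b,a}S_{b,a})M_{a,b}=0$, and $LR=RL=0$ by (R5). If two adjacent letters among the three are black, the braid relation follows by sliding their crossing $SM$ past the third strand. Otherwise the middle letter is red. Then the braid relation follows from (R6), because the terms with $a\ne0$ have smaller length. ∎

Let $w$ be a permutation of the letters of a word that preserves the order of the red letters. A reduced expression for $w$ never crosses two red letters. By part 4 and Matsumoto's theorem, $w$ determines a morphism $\tau_w$ of $\mathcal G$, and every product of crossings is some $\tau_w$ or is zero.

### 3.2. Spanning

Let $\lambda$ and $\mu$ have the same sequence of red letters, and black letters $(\lambda_p)$ and $(\mu_t)$. Let $\mathrm{Mat}(\lambda,\mu)$ be the set of matrices $\mathbf a=(a_{pt})$ over $\mathbb N[I]$ with row sums $\lambda_p$ and column sums $\mu_t$. Put $\Lambda_{\mathbf a}=\bigotimes\Lambda_{a_{pt}}$.

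For $f\in\Lambda_{\mathbf a}$ define the *standard diagram* $W_{\mathbf a}(f)\colon\lambda\to\mu$ in four steps.

1. Split each $\lambda_p$ into the *legs* $a_{p1},a_{p2},\dots$
2. Permute the legs and red strands by a fixed reduced product of crossings, so that $a_{1t},a_{2t},\dots$ stand in the place of $\mu_t$.
3. Apply $f$.
4. Merge to obtain $\mu$.

**Proposition 4.** *Every diagram of length $N$ is a linear combination of standard diagrams of length at most $N$.*

*Proof.* By induction on $N$, it suffices to show that standard diagrams span $\mathcal G$. Call a diagram *layered* if it has the form $\mathsf M\,f\,\tau_w\,\mathsf S$, where $\mathsf S$ is a product of splits, $f$ is a polynomial and $\mathsf M$ is a product of merges.

*Layered diagrams span.* We show that their span is stable under placing a generator on top. For a merge this is clear. A dot moves below $\mathsf M$ by (R1). A red crossing moves below $\mathsf M f$ by Lemma 3(3), and is then absorbed into $\tau_w$.

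Now let $S$ be a single split. We claim that $S\,\mathsf M$ is zero or has the form $\mathsf M'\tau S'$, with $\tau$ a product of crossings and $S'$ a single split or an identity. Write $\mathsf M=M\,\mathsf M_1$ with $M$ a single merge. By the interchange law or Lemma 3(2), $SM$ is zero or equals $M'X'S''$. Here the three factors are a single merge, crossing and split, and any of them may be an identity. Apply induction to $S''\mathsf M_1$, and slide $X'$ below the resulting merges. This proves the claim. Finally, $S'$ moves below $f\tau_w$ by (R1) and Lemma 3(3).

*A nonzero layered diagram is standard.* Each black strand of $\tau_w$ has a source letter in $\lambda$ and a target letter in $\mu$.

Suppose two strands with the same source cross. Then two adjacent ones do, and we may take theirs to be the lowest crossing. By (R2) the diagram contains $X_{a,b}S_{a,b}=S_{b,a}M_{a,b}S_{a,b}=0$. In the same way, after sliding $f$ down, the diagram vanishes if two strands with the same target cross.

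So assume that neither happens. Then the strands with a given source and a given target are consecutive, and in the same order, at both ends of $\tau_w$. If there are at least two of them, slide the split separating two adjacent ones to the top of $\tau_w$. The result is a sum of diagrams containing $M\,g\,S=0$. If there is always at most one, the diagram is standard. ∎

### 3.3. Independence

**Theorem 5.** *For every datum, the map*
$$\bigoplus_{\mathbf a\in\mathrm{Mat}(\lambda,\mu)}\Lambda_{\mathbf a}\to\mathrm{Hom}_{\mathcal C}(\lambda,\mu),\qquad(f_{\mathbf a})\mapsto\sum W_{\mathbf a}(f_{\mathbf a}),$$
*is bijective. For a regular datum the polynomial representation is faithful.*

*Proof.* The map is onto by Proposition 4. Suppose first that the datum is regular and that $\sum W_{\mathbf a}(f_{\mathbf a})$ acts as zero. We show that all $f_{\mathbf a}$ vanish.

Fix an alphabet $Y$ of dimension $\sum\lambda_p$. A *state* of $\lambda$ is an ordered partition $\mathbf Y=(Y_p)$ of $Y$ with $\dim Y_p=\lambda_p$. A diagram $W$ acts by
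$$(WF)(\mathbf Y')=\sum_{\mathbf Y}K_W(\mathbf Y',\mathbf Y)F(\mathbf Y),$$
where $K_W$ is a sum over *flows* from $\mathbf Y$ to $\mathbf Y'$. A flow labels each black edge by a subset of $Y$ of the right dimension, so that at each split or merge the thick edge carries the disjoint union of the other two labels. Its weight is the product of the dots, of $\zeta(A,B)$ for each merge (including those inside crossings), and of $\rho^r(A)$ for each $R$.

The operator determines its kernel $K$. To see this, extend scalars to $k[Y]$ and, for a state $\mathbf Y^0$, take
$$F(\mathbf Y)=\prod_{p\ne p'}\ \prod_{\substack{x\in Y_p,\ y\in Y^0_{p'}\\ \mathrm{col}(x)=\mathrm{col}(y)}}(x-y).$$
This vanishes for $\mathbf Y\ne\mathbf Y^0$ and is a non-zero-divisor for $\mathbf Y=\mathbf Y^0$.

The *type* of a pair $(\mathbf Y,\mathbf Y')$ is the matrix $\mathbf b=(\dim(Y_p\cap Y'_t))$. Put
$$N(\mathbf b)=\sum_{p<p',\ t\ge t'}|b_{pt}||b_{p't'}|.$$
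This counts the ordered pairs $(x,y)$ such that $x$ starts strictly to the left of $y$ and does not end strictly to the left of $y$. Call these pairs *forced*.

Consider a flow in $W_{\mathbf a}(f)$ whose boundary has type $\mathbf b$. Say that $(x,y)$ *meets* at a merge if $x$ enters it from the left and $y$ from the right. The total number of meetings is the sum of $|a||b|$ over all merges $M_{a,b}$, which is $N(\mathbf a)$. Every forced pair meets, so $N(\mathbf b)\le N(\mathbf a)$.

Suppose equality holds. Then only forced pairs meet, and each meets once. We claim that every crossing $X$ simply exchanges its two input sets. If not, then since it exchanges their dimensions, some $x$ enters and leaves it on the left, and some $y$ enters and leaves it on the right. The pair $(x,y)$ meets there, so it is forced. But afterwards $x$ is still strictly left of $y$, so the pair must meet again. This contradiction proves the claim.

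It follows that the leg $(p,t)$ carries $Y_p\cap Y'_t$. Hence $\mathbf b=\mathbf a$ and the flow is unique. Conversely, this flow exists for every pair of type $\mathbf a$. Its weight is $f\bigl((Y_p\cap Y'_t)_{p,t}\bigr)$ times a non-zero-divisor.

If some $f_{\mathbf a}\neq0$, choose such an $\mathbf a$ with $N(\mathbf a)$ maximal. At a pair of type $\mathbf a$, only $W_{\mathbf a}(f_{\mathbf a})$ contributes to the kernel, and its contribution is nonzero. This is a contradiction, and both assertions follow for regular data.

An arbitrary datum is a specialisation of a regular one, whose polynomials have indeterminate coefficients over $\mathbb Z$. The presentation and the modules $\Lambda_{\mathbf a}$ commute with base change. So the first assertion holds in general. ∎

This proves Theorem A. Each $\Lambda_{\mathbf a}$ is finite and free over $\Lambda_\nu$, and $W_{\mathbf a}$ is $\Lambda_\nu$-linear. So $\mathbf A_\nu$ is finite and free over $\Lambda_\nu$.

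## 4. The affine Schur algebra over any ring

We recall [MS, Defs. 1.7 and 3.20], which make sense over $k$. Here there is one colour, so black letters are positive integers. A word is *thin* if all its black letters equal $1$.

The algebra $\mathbf H$ is spanned by the diagrams between thin words of weight $n$, built from an invertible dot $x$, a black crossing $T$ and red crossings $L,R$. The relations are:

* $(T-q)(T+1)=0$, and the braid relation for $T$;
* $Tx_2-x_1T=x_2T-Tx_1=(q-1)x_2$;
* $x$ and $T$ slide through red strands as in (R5), and $LR$ and $RL$ equal $x-Q_r$;
* $T^--T^+=(1-q)x_2$, where $T^\pm$ are defined like $X^\pm$.

For a word $\lambda$ let $\lambda^\flat$ be its thin refinement. Let $\mathfrak S_\lambda$ be its Young subgroup, with longest element $w_\lambda$. Put
$$m_\lambda=\sum_{w\in\mathfrak S_\lambda}(-q)^{l(w_\lambda)-l(w)}T_w1_{\lambda^\flat},\qquad \mathbf S=\mathrm{End}_{\mathbf H}\Bigl(\bigoplus_\lambda m_\lambda\mathbf H\Bigr).$$

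Let $\mathcal D_{\rm H}$ be the one-colour datum $P=v-qu$, $\rho^r=u-Q_r$. It is regular. Put $\mathbf A=\mathbf A_n(\mathcal D_{\rm H})[(x_1\cdots x_n)^{-1}]$.

**Proposition 6.** *There is an isomorphism of $Z$-algebras $\mathbf A\cong\mathbf S$ that matches the idempotents $1_\lambda$.*

Under the hypotheses of [MS], the description of $\mathbf S$ by these operators is in [MS, §3]. See also [SSW, LM]. The following proof works over any ring.

*Proof.* Let $\varepsilon\in\mathbf A$ be the sum of the idempotents of the thin words.

*Step 1: $\mathbf H\cong\varepsilon\mathbf A\varepsilon$.* The element $X_{1,1}+q$ acts as $-1+(x_1-qx_2)\partial$, where $\partial F=(F-s_1F)/(x_1-x_2)$. This is the action of $T$ in [MS, Prop. 1.11], and $x,L,R$ also act as they do there. The relations verified there are identities over $\mathbb Z[q,\mathbf Q]$, so they hold over $k$. By faithfulness, $T\mapsto X_{1,1}+q$ defines a homomorphism $\mathbf H\to\varepsilon\mathbf A\varepsilon$.

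Modulo diagrams with fewer crossings, the relations of $\mathbf H$ say that dots slide, braid relations hold and squares of crossings vanish. So $\mathbf H$ is spanned by the elements $fT_w$, where $f$ is a Laurent monomial and $T_w$ is one reduced diagram for each permutation and each pair of thin words. Each maps to the corresponding standard diagram plus terms of smaller length. By Proposition 4 and Theorem 5 these images form a basis.

*Step 2: $\mathbf S\cong\mathrm{End}_{\mathbf H}(\mathbf A\varepsilon)$.* Let $\iota_\lambda\colon\lambda\to\lambda^\flat$ be the total split and $\pi_\lambda\colon\lambda^\flat\to\lambda$ the total merge. On each block, $m_\lambda$ acts by
$$F\mapsto\sum_w w\Bigl(F\prod_{i<j}\frac{x_j-qx_i}{x_i-x_j}\Bigr).$$
This is [MS, Lem. 3.16], which is an identity over $\mathbb Z[q]$. Hence $m_\lambda=\iota_\lambda\pi_\lambda$.

A standard diagram from a thin word to $\lambda$ ends with $\pi_\lambda$, so $1_\lambda\mathbf A\varepsilon=\pi_\lambda\mathbf H$. Since $\iota_\lambda$ acts injectively in a faithful representation, left multiplication by $\iota_\lambda$ is an isomorphism $1_\lambda\mathbf A\varepsilon\to m_\lambda\mathbf H$.

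It remains to prove that left multiplication $\Phi\colon\mathbf A\to\mathrm{End}_{\mathbf H}(\mathbf A\varepsilon)$ is bijective.

*Step 3: localisation.* Let $\sigma=\prod_{i\ne j}(x_j-qx_i)$. This is a non-zero-divisor of $Z$, so $\mathbf A\subset\mathbf A':=\mathbf A[\sigma^{-1}]$. On a block of size $m$ put
$$g=\frac{x_1^{m-1}x_2^{m-2}\cdots x_{m-1}}{\prod_{i<j}(x_j-qx_i)}.$$
By (R3) and the Vandermonde determinant, $\pi\,g\,\iota=1$ on this block. So $\mathbf A'\varepsilon\mathbf A'=\mathbf A'$, and Morita theory gives $\mathbf A'=\mathrm{End}_{\varepsilon\mathbf A'\varepsilon}(\mathbf A'\varepsilon)$.

Therefore $\Phi$ is injective. Moreover, every $\mathbf H$-map $1_\lambda\mathbf A\varepsilon\to1_\mu\mathbf A\varepsilon$ is left multiplication by some $\phi\in1_\mu\mathbf A'1_\lambda$ with $\phi\pi_\lambda\in\mathbf A$. We must show that $\phi\in\mathbf A$.

*Step 4: integrality.* In $\mathcal G$, merging $(a_m,\dots,a_1)$ and then splitting into $(a_1,\dots,a_m)$ is the product of crossings that reverses the $m$ letters. This follows by induction from $S_{b,a}M_{a,b}=X_{a,b}$ and Lemma 3(3).

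Use (R2) to factor $\pi_\lambda$ through the legs of each $\lambda_p$, taken in reverse order. Apply the identity just noted in $W_{\mathbf a}(f)\pi_\lambda$, and slide the remaining merges to the top. We get $\pi_\mu f\tau$, where $\tau$ is a product of thin crossings. Two black thin strands cross in $\tau$ exactly when their legs cross in $W_{\mathbf a}$ or are different legs with the same source, and then they cross once. So $\tau$ is reduced, and strands with the same target do not cross. Thus
$$W_{\mathbf a}(f)\pi_\lambda=W_{\mathbf a^\flat}(f)+\text{standard diagrams of smaller length}\tag{7}$$
for some $\mathbf a^\flat\in\mathrm{Mat}(\lambda^\flat,\mu)$. Adding up the rows of $\mathbf a^\flat$ within each block recovers $\mathbf a$, so $\mathbf a\mapsto\mathbf a^\flat$ is injective.

Write $\phi=\sum W_{\mathbf a}(f_{\mathbf a})$ with localised coefficients. Discard the terms in which $f_{\mathbf a}$ is a Laurent polynomial, since they lie in $\mathbf A$. If any term remains, choose one of maximal length. By (7), its $f_{\mathbf a}$ is the coefficient of $W_{\mathbf a^\flat}$ in an element of $\mathbf A$. So it is a Laurent polynomial, a contradiction. Hence $\phi\in\mathbf A$. ∎

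## 5. Recolouring, and the proof of Theorem B

Let $\mathcal D=(I,P,\rho)$ be regular, and let $\mathcal D'=(I',P',\rho')$ be another datum. Suppose we are given a map $I'\to I$, $i\mapsto\bar i$, and polynomials $\theta_{ij}$, $\eta^r_i$ with
$$P_{\bar i\bar j}=\theta_{ij}P'_{ij},\qquad\rho^r_{\bar i}=\eta^r_i\,\rho'^{\,r}_i.$$
Then $\mathcal D'$ is regular too.

Let $\nu'\in\mathbb N[I']$ have image $\nu\in\mathbb N[I]$, so that $\Lambda_\nu\subset\Lambda_{\nu'}$. Call two variables *separated* if their colours differ in $I'$ but agree in $I$. Define
$$\Delta=\prod_{x\ne y}\theta(x,y)\prod_{r,x}\eta^r(x)\prod_{x,y\text{ separated}}(x-y)\in\Lambda_{\nu'},$$
where pairs are ordered and colour subscripts are omitted. Put $Z'=\Lambda_{\nu'}[\Delta^{-1}]$.

**Proposition 7.** *The ring $Z'$ is étale over $\Lambda_\nu$, and*
$$Z'\otimes_{\Lambda_\nu}\mathbf A_\nu(\mathcal D)\cong\mathbf A_{\nu'}(\mathcal D')[\Delta^{-1}].$$
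*The isomorphism sends $1_\lambda$ to $\sum1_{\lambda'}$, summed over the words $\lambda'$ of weight $\nu'$ with image $\lambda$. In particular it descends to the cyclotomic quotients.*

*Proof.* The ring $\Lambda_\nu$ represents tuples of monic polynomials, one for each colour. Over it, $\Lambda_{\nu'}$ represents their factorisations into monic factors $h_i$ of degree $\nu'_i$. The Jacobian of the multiplication map is, up to sign, the product of the resultants of the pairs of factors. This divides $\Delta$, so $Z'$ is étale, and in particular flat.

We claim that the natural map
$$Z'\otimes_{\Lambda_\nu}\Lambda_\lambda\longrightarrow\prod_{\lambda'}\Lambda_{\lambda'}[\Delta^{-1}]\tag{8}$$
is an isomorphism. The colours of $I$ can be treated one at a time. In terms of points with values in a ring $E$, the claim is then the following.

> Let $\prod_pg_p=\prod_ih_i$ be two factorisations into monic polynomials over $E$, with the $h_i$ pairwise comaximal. Then there are unique monic $g_{pi}$, of locally constant degrees, with $g_p=\prod_ig_{pi}$ and $h_i=\prod_pg_{pi}$.

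By the Chinese remainder theorem, $E[u]/(g_p)=\bigoplus_iE[u]/(g_p,h_i)$. The summands are finite projective $E$-modules. Let $g_{pi}$ be the characteristic polynomial of $u$ on the $i$-th one. Then $g_p=\prod_ig_{pi}$. The module $E[u]/(\prod g_p)$ is filtered by the modules $E[u]/(g_p)$, and taking $i$-th summands gives $h_i=\prod_pg_{pi}$. Conversely, any solution satisfies $E[u]/(g_p,h_i)=E[u]/(g_{pi})$, so it is this one. This proves the claim.

The rings $\Lambda_\lambda$ are finite free over $\Lambda_\nu$. So by Theorem 5 and flatness, the two algebras in the statement act faithfully on the two sides of (8), summed over $\lambda$. We show that their images agree.

Both images contain all multiplication operators, including the idempotents $1_{\lambda'}$. Group the terms in the formulas of §1.2 by their $I'$-dimension vectors. At the relevant position in a word this gives
$$S_{a,b}=\sum S'_{a',b'},\qquad M_{a,b}=\sum M'_{a',b'}\circ\frac{\zeta(A,B)}{\zeta'(A,B)},\qquad L_a=\sum L'_{a'},\qquad R_a=\sum R'_{a'}\circ\eta^r_{a'},$$
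where the sums run over all lifts of the letters. Here
$$\frac{\zeta(A,B)}{\zeta'(A,B)}=\prod_{x\in A,\,y\in B}\theta(x,y)\Big/\prod_{\substack{x\in A,\,y\in B\\ \text{separated}}}(x-y).$$
This factor and $\eta^r_{a'}$ are units of $\Lambda_{\lambda'}[\Delta^{-1}]$. So each generator for $\mathcal D$ lies in the second image. Each generator for $\mathcal D'$ is recovered from one for $\mathcal D$ by multiplying by idempotents and a unit. ∎

**Proof of Theorem B.** Apply Proposition 7 with $\mathcal D=\mathcal D_{\rm H}$ and $\mathcal D'=\mathcal D_\Gamma$. Then $\Delta_\nu=x_1\cdots x_n\,\Delta$. Invert $x_1\cdots x_n$ and use Proposition 6. ∎

## 6. Proof of Theorem C

Let $\sim$ and $\Gamma$ be as in Theorem C, and put $I=\mathcal F/\!\sim$. A geometric point $\Lambda_\nu\to K$, with $K$ algebraically closed, consists of a map $k\to K$ and an assignment of values in $K$ to the variables, up to colour-preserving permutations. Call a variable of colour $i$ *good* if its value is the image of an element of the class $i\subset\mathcal F$. Otherwise call it *bad*.

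**Lemma 8.** *At every geometric point in the support of the finite $\Lambda_\nu$-module $\mathbf A^{\rm cyc}_\nu(\mathcal D_\Gamma)$, all variables are good.*

*Proof.* Take a geometric point with a bad variable, and extend scalars to $K$. We show that the fibre vanishes.

Define $\mathcal D'$ on $I'=I\times\{0,1\}$ as follows. Let $P'=P$ within each copy of $I$, and $P'=1$ between the copies. Let $\rho'=1$ on copy $0$ and $\rho'=\rho$ on copy $1$. Lift the point by placing the bad variables in copy $0$ and the good ones in copy $1$.

The element $\Delta$ of Section 5 is nonzero at the lifted point, for three reasons.

* If $P(x,y)=0$, then $y=qx$ and $\mathrm{col}(y)=q\,\mathrm{col}(x)$. So $x$ and $y$ are both good or both bad.
* If $\rho^r(x)=0$, then $x$ is good.
* A good and a bad variable of the same colour have different values.

By Proposition 7 it now suffices to show that $\mathbf A^{\rm cyc}_{\nu'}(\mathcal D')=0$.

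Let $a$ be supported on copy $0$ and $b$ on copy $1$. The pairs $(S_{a,b},M_{a,b})$, $(S_{b,a},M_{b,a})$ and $(L_a,R_a)$ act as mutually inverse maps. By faithfulness they are mutually inverse in $\mathcal C$. Using them, split every letter of a word into its two parts, and move the leftmost letter from copy $0$ to the front. Thus every word of weight $\nu'$ is isomorphic to one that begins with a black letter, and the cyclotomic quotient is zero. ∎

By admissibility, $\Delta_\nu$ is nonzero at every point where all variables are good. So by Lemma 8 it is invertible on $\mathbf A_\nu^{\rm cyc}(\mathcal D_\Gamma)$. The isomorphism of Theorem B descends to cyclotomic quotients, and gives
$$Z_\nu\otimes_Z\mathbf S^{\rm cyc}\cong\mathbf A^{\rm cyc}_\nu(\mathcal D_\Gamma).\tag{9}$$

Let $\bar Z$ be the image of $Z$ in $\mathbf S^{\rm cyc}$. Since $\mathbf S^{\rm cyc}$ is finite over $Z$, its support is $\operatorname{Spec}\bar Z$. Consider the étale morphism
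$$\coprod_{|\nu|=n}\operatorname{Spec}(Z_\nu\otimes_Z\bar Z)\longrightarrow\operatorname{Spec}\bar Z.\tag{10}$$
We show that it is bijective on geometric points.

The equivalence relation with a single class is admissible, and its datum is $\mathcal D_{\rm H}$. So Lemma 8 shows that a geometric point of $\operatorname{Spec}\bar Z$ is a multiset of images of elements of $\mathcal F$.

A lift of this point through (10) is a colouring of the multiset at which $\Delta_\nu\ne0$. By (9), any lift lies in the support of $\mathbf A_\nu^{\rm cyc}(\mathcal D_\Gamma)$, so all its variables are good. Distinct classes have disjoint images in $K$. Hence exactly one colouring makes all variables good, and $\Delta_\nu\neq0$ for that colouring. So there is exactly one lift.

An étale morphism that is injective on geometric points is an open immersion [EGA, 17.9.1]. Thus (10) is an isomorphism. Therefore $\bar Z=\prod_\nu Z_\nu\otimes_Z\bar Z$, and by quasi-compactness only finitely many factors are nonzero. Tensoring with $\mathbf S^{\rm cyc}$ over $\bar Z$ and using (9) proves Theorem C. ∎

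## References

Numbering in [MS] refers to the arXiv version.

[BEEO] J. Brundan, I. Entova-Aizenbud, P. Etingof, V. Ostrik, *Semisimplification of the category of tilting modules for $GL_n$*, Adv. Math. 375 (2020).

[BK] J. Brundan, A. Kleshchev, *Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras*, Invent. Math. 178 (2009).

[Da] B. Davison, *The critical CoHA of a quiver with potential*, Q. J. Math. 68 (2017).

[DJM] R. Dipper, G. James, A. Mathas, *Cyclotomic $q$-Schur algebras*, Math. Z. 229 (1998).

[EGA] A. Grothendieck, *Éléments de géométrie algébrique IV$_4$*, Publ. Math. IHÉS 32 (1967).

[EK] B. Elias, H. Ko, *A singular Coxeter presentation*, Proc. Lond. Math. Soc. 126 (2023).

[HM] J. Hu, A. Mathas, *Seminormal forms and cyclotomic quiver Hecke algebras of type A*, Math. Ann. 364 (2016).

[LM] C.-J. Lai, A. Minets, *Schurification of polynomial quantum wreath products*, arXiv:2502.02108.

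[MiS] V. Miemietz, C. Stroppel, *Affine quiver Schur algebras and $p$-adic $GL_n$*, arXiv:1601.07323.

[MS] R. Maksimau, C. Stroppel, *Higher level affine Schur and Hecke algebras*, arXiv:1805.02425.

[Pr] T. Przeździecki, *Quiver Schur algebras and cohomological Hall algebras*, arXiv:1907.03679.

[Ro] R. Rouquier, *2-Kac–Moody algebras*, arXiv:0812.5023.

[SoW] L. Song, W. Wang, *Affine and cyclotomic Schur categories*, arXiv:2407.10119.

[SSW] Y. Shen, L. Song, W. Wang, *Affine and cyclotomic $q$-Schur categories via webs*, arXiv:2504.10270.

[SW] C. Stroppel, B. Webster, *Quiver Schur algebras and $q$-Fock space*, arXiv:1110.1115.

[W1] B. Webster, *Weighted Khovanov–Lauda–Rouquier algebras*, arXiv:1209.2463.

[W2] B. Webster, *On graded presentations of Hecke algebras and their generalizations*, arXiv:1305.0599.
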